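\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\relint}{relint}
\newcommand{\parhead}[1]{\par\medskip\noindent\textbf{#1}\hspace{0.5em}\ignorespaces}
\title{A Rice theorem for bounded semilinear languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Given a semilinear set $S\subseteq\N^d$, does the language
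$\{a_1^{n_1}\cdots a_d^{n_d}:n\in S\}$ belong to a fixed family? Cadilhac
recently reduced the existence of a rational zero of an integer polynomial to
this question for the context-free family. We prove a Rice-type theorem of
which his result is one case. Suppose that a family is closed under rational
transductions and union, satisfies a pumping condition that we call being
\emph{equational}, and contains one of three four-letter languages. Then either
the answer is always yes, or rational polynomial solvability reduces to the
question. Our reductions apply to the linear and the one-counter languages, to
automata with $k\ge2$ blind counters, to pushdown automata with $k$ blind
counters, and to each level of the multiple context-free hierarchy. For
automata with one blind counter we show that the question is decidable. The
reductions and the algorithm are unconditional. The reductions give
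undecidability if the recently announced negative solution of Hilbert's tenth
problem over $\Q$ is correct.
\end{abstract}

\section{Introduction}

Fix distinct letters $a_1,a_2,\ldots$, and associate with $S\subseteq\N^d$ the
letter-bounded language
\[
 L(S)=\{a_1^{n_1}\cdots a_d^{n_d}:(n_1,\ldots,n_d)\in S\}.
\]
The \emph{membership problem} of a family $\C$ of languages takes a semilinear
presentation of $S$ and asks whether $L(S)\in\C$. In 1966, Ginsburg and Spanier
solved it for the regular languages \cite{GSreg} and posed it for the
context-free languages \cite{GS66}. Cadilhac \cite{Cad} has now shown that the
context-free case is \emph{hard}. Throughout this paper, that word means that
there is a computable many-one reduction to the problem from the existence of a
rational zero of an integer polynomial. Which families have a decidable
membership problem, and which have a hard one?

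For languages given by arbitrary grammars, Greibach's theorem \cite{Gre68}
answers most questions of this kind at once. It rests on the undecidability of
universality, so it does not apply to semilinear sets, whose inclusions are
decidable. We give a substitute.

A \emph{class} is a family of languages that contains the regular languages and
is closed under rational transductions and finite unions. For a subspace
$U\le\Q^d$, put $E(U)=U\cap\N^d$.

\begin{definition}\label{def:eq}
A class $\C$ is \emph{equational} if every semilinear $S$ with $L(S)\in\C$ has
a presentation $S=\bigcup_j(b_j+P_j^*)$ such that $L(E(\Span F))\in\C$ for every
face $F$ of every cone $\cone(P_j)$.
\end{definition}

Informally, the periods are pumps of a machine. After some pumps are switched
off, a machine of the same kind can check the linear equations that the
remaining pumps satisfy. The context-free languages form an equational class, as
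do the languages of automata with $k$ blind counters, with or without a stack
(Proposition~\ref{prop:standard}).

There are three ways to pair four letters by two equations:
\[
 L_1=\{a^nb^nc^md^m\},\qquad L_2=\{a^nb^mc^md^n\},\qquad L_3=\{a^nb^mc^nd^m\},
\]
where $n,m$ range over $\N$. Any one of them is enough for hardness.

\begin{theorem}[Main result]\label{thm:main}
Let $\C$ be an equational class that contains $L_1$, $L_2$ or $L_3$. Either $\C$
contains $L(S)$ for every semilinear $S$, or its membership problem is hard.
\end{theorem}

For classes closed under concatenation this is a complete classification.

\begin{corollary}\label{cor:rice}
Let $\C$ be an equational class closed under concatenation. If $\C$ contains a
nonregular $L(S)$ and omits some $L(S')$, with $S,S'$ semilinear, then its
membership problem is hard.
\end{corollary}

The proof also reaches classes for which we need not check
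Definition~\ref{def:eq}.

\begin{theorem}\label{thm:classes}
The membership problem is hard for:
\begin{enumerate}
\item[(a)] every class of context-free languages that contains $L_1$ or $L_2$,
 including the linear languages, the one-counter languages, and the languages of
 $t$-turn pushdown automata for each $t\ge1$;
\item[(b)] finite automata with $k$ blind counters for each $k\ge2$, and
 pushdown automata with $k$ blind counters for each $k\ge0$;
\item[(c)] the $k$-multiple context-free languages for each $k\ge1$, and the
 tree-adjoining languages.
\end{enumerate}
\end{theorem}

The bound $k\ge2$ in (b) is exact. One blind counter checks any single linear
equation, and we show that this is not enough for hardness.

\begin{theorem}\label{thm:one}
Given a semilinear set $S$, one can decide whether $L(S)$ is accepted by a
finite automaton with one blind counter.
\end{theorem}

We prove Theorem~\ref{thm:main} by two reductions, outlined in
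Section~\ref{sec:overview}. After the preliminaries of Section~\ref{sec:prelim},
Sections~\ref{sec:first} and~\ref{sec:second} carry them out, and
Section~\ref{sec:proof} draws the consequences. Section~\ref{sec:one} treats one
counter. The appendices contain the proofs about specific machine models.

\parhead{Conditional undecidability consequence.}
A preprint of OpenAI \cite{OAI} states that rational polynomial solvability is
undecidable. Building on it, Sun \cite{Sun} states that $\Z$ is existentially
definable in $\Q$. We have not verified either claim, and the results above use
neither. The first would make each of our hard problems undecidable, and the
second would do so in a fixed dimension (Corollary~\ref{cor:undec}). We do not
obtain undecidability independently of these claims.

\parhead{Related work.}
Our starting point is \cite{Cad}. From it we take the representation of integers
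by differences, the use of deleted subspaces to force a linear form to be an
evaluation, a switching variable $t$, and Lemma~\ref{lem:finite}. Its separators
are products of two forms with arbitrary signs, which suits a pushdown automaton
with no fixed bound on its turns. We need a different family of subspaces. On
positive instances it must be handled with much weaker means, and on negative
instances it must defeat every linear map of rank two.

Context-freeness is decidable for one linear set \cite{GS66} and for the integer
points of one polyhedron \cite{LPS}; see \cite{IS} for other cases. Blind
counters were introduced by Greibach \cite{Gre78}, and \cite{Ber} covers the
comparison of languages by rational transductions. Recently,
Pighizzini \cite{Pig} studied the turns of pushdown automata accepting bounded
languages, and Yamakami \cite{Yam} studied generalized stratification beyond
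the context-free family. Our passage from (a) to (c) in
Theorem~\ref{thm:classes} is in the spirit of the copying theorems of Engelfriet
and Skyum \cite{ES}.

\section{Overview of the two reductions}\label{sec:overview}

\subsection{First reduction: from equations to covers by wedges}
We delete finitely many subspaces from $V\times V$, where $V$ consists of some
polynomials and one extra basis vector $t$. Suppose that a linear map to the
plane distinguishes a remaining point from all deleted points. Then each deleted
subspace has an image of dimension at most one, which is a quadratic condition
on the map.

For the designated point $e=(t,1)$, three deleted subspaces force the map to be
$(p,q)\mapsto(\lambda p,\lambda q)$ for one form $\lambda$ with
$\lambda(t)\ne0$. Further subspaces force $\lambda$ to evaluate polynomials at a
point. The last ones say that $\lambda$ vanishes either at $t$ or on the input
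equations. Thus $e$ can be distinguished only if there is a root.

Most other points are distinguished by evaluations with $\lambda(t)=0$, which
need no root. The remaining points are distinguished by taking $\lambda(t)$
large. All these forms are nonnegative in one fixed basis, and they send the
deleted subspaces to lines that miss the open positive quadrant. These two sign
conditions are what allow a single $L_i$ to do the work.

\subsection{Second reduction: from covers by wedges to membership}
Say that a machine \emph{balances} $k$ quantities if it adds up vectors of
$\N^k$ on two halves of its input and compares the sums. A class that can do
this for every $k$ contains every $L(S)$. Any other class fails for the first
time on some language $K$ that balances $k+1$ quantities.

We use up $k-2$ quantities on trivial equations and leave two for the first
reduction. When $k=1$ we use $L_i$ instead. If there is a root, the class has
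enough resources. Otherwise Definition~\ref{def:eq} puts into the class a system
of at least $k+1$ independent equations. We do not know which system it is. We
therefore supply so many letters that every such system has $K$ as a
restriction.

\section{Preliminaries}\label{sec:prelim}

Vector spaces and polyhedral cones are over $\Q$ unless we say otherwise. For a
finite $P\subseteq\N^d$, the sets $P^*$ and $\cone(P)$ consist of the
combinations of $P$ with coefficients in $\N$ and in $\Q_{\ge0}$, respectively.
A cone is one of its own faces, and $\relint$ denotes relative interior. A
\emph{semilinear presentation} is an expression $S=\bigcup_j(b_j+P_j^*)$ with
finitely many terms. Presentations and Presburger formulas can be effectively
converted into each other \cite[Theorem~1.3]{GS66}.

A set $P$ is \emph{stratified} if its vectors have supports of size at most two,
and no two supports are $\{i,k\}$ and $\{j,l\}$ with $i<j<k<l$. The language
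$L(S)$ is context-free if and only if $S$ has a presentation with every $P_j$
stratified \cite[Theorem~2.1]{GS66}.

Rational transductions include homomorphisms, inverse homomorphisms, and
intersection with a regular language. In particular they can \emph{restrict} a
language to the words over a subalphabet. A \emph{blind counter} holds an
integer, is never tested during a run, and must be zero at the start and at
acceptance. All automata are nondeterministic and may have $\varepsilon$-moves.

A \emph{$k$-balance language} is a language of the form
\begin{equation}\label{eq:balance}
 \Bigl\{a_1^{n_1}\cdots a_s^{n_s}\,b_1^{m_1}\cdots b_u^{m_u}:
 \textstyle\sum_i n_ip_i=\sum_j m_jq_j\Bigr\},\qquad p_i,q_j\in\N^k.
\end{equation}
For example, $L_3$ is a $2$-balance language.

\begin{lemma}\label{lem:all}
A class that contains all balance languages contains $L(S)$ for every semilinear
$S$.
\end{lemma}
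\begin{proof}
To obtain $L(b+P^*)$, let the $p_i$ be the unit vectors and the $q_j$ the
elements of $P$. Erase the second half of each word, and insert the fixed
numbers of letters given by $b$. Then take finite unions.
\end{proof}

For $S\subseteq\N^d$ and $a\in\Z^d$, define the \emph{tangent set}
\[
 S_a=\{z\in\Q^d: a+Nz\in S\text{ for all sufficiently divisible }N\}.
\]
Here ``all sufficiently divisible $N$'' means all positive multiples of some
positive integer.

\begin{lemma}\label{lem:tangent}
If $S=\bigcup_j(b_j+P_j^*)$, then each $S_a$ is a union of relative interiors of
faces of the cones $\cone(P_j)$.
\end{lemma}
\begin{proof}
Consider one component $b+P^*$. If $z\notin\cone(P)$, then $a+Nz\notin b+P^*$
for all large $N$. Otherwise $z\in\relint F$ for a face $F$. For sufficiently
divisible $N$, the vector $Nz$ is a combination of $P\cap F$ whose coefficients
are all integers and as large as we please. For such $N$,
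\[
 a+Nz\in b+P^*\iff a-b\in P^*+\Z(P\cap F).
\]
The right side depends on $F$ but not on $z$ or $N$. In every case the answer is
the same for all sufficiently divisible $N$, so $S_a$ is the union of the
tangent sets of the components.
\end{proof}

\section{From quadratic systems to covers by wedges}\label{sec:first}

Consider two distinct lines of $\Q^2$ with equations $\psi_1=0$ and $\psi_2=0$,
where $\psi_1,\psi_2$ are linear forms with coefficients in $\N$. A
\emph{sector} is a set
\begin{equation}\label{eq:sector}
 T=\{\sigma_1\psi_1>0,\ \sigma_2\psi_2>0\},\qquad \sigma_1,\sigma_2\in\{1,-1\},
\end{equation}
that meets neither coordinate axis. A sector is therefore an open quadrant, or
is contained in one of the two quadrants where $xy<0$. A \emph{wedge} in
$\Q^r\times\Q^r$ is a set $\{(x,y):(\lambda\cdot x,\lambda\cdot y)\in T\}$, with
$\lambda\in\N^r$ and $T$ a sector.

\begin{theorem}[First reduction]\label{thm:first}
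From an integer polynomial $f$ one can compute a set
$Y\subseteq\Q^r\times\Q^r$, given as the complement of finitely many subspaces,
and a point $e\in Y$, such that:
\begin{enumerate}
\item[(a)] if $f$ has a rational zero, then $Y$ is a finite union of wedges;
\item[(b)] if it has none, then every subspace $W$ with $e+W\subseteq Y$ has
 codimension at least three.
\end{enumerate}
\end{theorem}

\subsection{The subspaces}
Replace $f=0$ by an equisolvable system of equations of degree at most two
\cite[proof of Theorem~7.5]{Dav}. Write each unknown as a difference of two new
ones, so that a solvable system has a nonnegative solution. With $x_0=1$, each
equation then reads $\sum_{0\le i,j\le n}c_{ij}x_ix_j=0$.

Introduce variables $X_0,\ldots,X_n,X'_0,\ldots,X'_n$. Let $B$ be the span of
\[
 X_0X'_0-1,\qquad X_iX'_0-X_0X'_i\ \ (1\le i\le n),\qquad
 \textstyle\sum_{i,j}c_{ij}X_iX'_j\ \ \text{(one for each equation)}.
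\]
A solution $x$ gives the common zero $X=X'=x$ of $B$. Conversely, a common zero
gives the solution $x_i=X_i/X_0=X'_i/X'_0$. If $1\in B$ there is no solution,
and we start again with $f=x^2-2$. That polynomial has a real zero, so its space
$B$ omits $1$. Thus we may assume $1\notin B$. Note that no element of $B$ has a
term of degree one.

Let $R$ be the span of the monomials $1,X_i,X'_j,X_iX'_j$. Put $V=R\oplus\Q t$
and $r=\dim V$. Define
\[
 \varphi_1(p,q)=p,\qquad\varphi_2(p,q)=q,\qquad\varphi_3(p,q)=p+q,
\]
both on $V^2$ and on $\Q^2$, and let $\ell_h\le\Q^2$ be the kernel of
$\varphi_h$. Each $w\in V^2$ is uniquely $g+tz$, with $g\in R^2$ and $z\in\Q^2$.
The \emph{basic} subspaces are
\begin{align*}
 N_h&=\{g\in R^2:\varphi_h(g)=0\}&&(1\le h\le3),\\
 M_i&=\{(p,-X_ip):p\in\Span\{1,X'_0,\ldots,X'_n\}\}&&(0\le i\le n).
\end{align*}
For each $h$ and each basic $G$, put
\[
 D_{h,G}=\{g+tz: g\in G,\ \varphi_h(g)\in B,\ z\in\ell_h\}.
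\]
In particular, $D_{h,N_h}$ is the kernel of $\varphi_h$ on $V^2$. Let $\D$
consist of the basic subspaces and the $D_{h,G}$, and set
\[
 Y=V^2\setminus\bigcup\D,\qquad e=(t,1).
\]
The point $e$ has $z=(1,0)$, so it can lie only in a subspace $D_{2,G}$. It does
not, because $1\notin B$. Hence $e\in Y$.

We identify $V$ with $\Q^r$ through the basis consisting of $t$ and the vectors
$m+t$, where $m$ ranges over the monomials spanning $R$.

\subsection{Recovering a root from a map of rank two}

\begin{lemma}\label{lem:root}
If $e+W\subseteq Y$ for a subspace $W$ of codimension at most two, then $B$ has
a common rational zero.
\end{lemma}
\begin{proof}
Let $\pi$ be the quotient map by $W$. For each $D\in\D$ we have
$\pi(e)\notin\pi(D)$, so $\pi(D)$ is a proper subspace of the quotient. Both
$V\times0$ and $0\times V$ belong to $\D$, and $\pi(e)=\pi(t,0)+\pi(0,1)$. Hence
\[
 \pi(t,0)\notin\pi(0\times V),\qquad \pi(0,1)\notin\pi(V\times0).
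\]
So the quotient is a plane, and these two images are distinct lines. In suitable
coordinates, $\pi(p,q)=(u(p),v(q))$ with $u(t)\ne0$ and $v(1)=1$.

The subspace $\{(p,-p):p\in V\}$ also belongs to $\D$. Its image is proper, so
$u$ and $v$ are proportional. After rescaling the first coordinate we have
$u=v=\lambda$, with $\lambda(t)\ne0$ and $\lambda(1)=1$.

The image of $D_{2,N_1}=\Q t\times B$ is proper, so $\lambda(B)=0$. The image of
$M_i$ is proper and contains $(1,-\lambda(X_i))$ and
$(\lambda(X'_j),-\lambda(X_iX'_j))$. Hence
$\lambda(X_iX'_j)=\lambda(X_i)\lambda(X'_j)$. On $R$, the form $\lambda$ is thus
evaluation at a rational point, and that point is a common zero of $B$.
\end{proof}

\subsection{Covering all points when there is a root}
For a form $\lambda$ on $V$, write $\lambda(p,q)=(\lambda p,\lambda q)$. Say
that $\lambda$ \emph{separates} $w$ if
$\lambda(w)\notin\bigcup_{D\in\D}\lambda(D)$. Call $\lambda\ne0$
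\emph{admissible} if it is nonnegative on our basis and each $\lambda(D)$,
$D\in\D$, lies in a line $\alpha x+\beta y=0$ with $\alpha,\beta\ge0$.

\begin{lemma}\label{lem:cover}
If $B$ has a nonnegative common rational zero, then every $w\in Y$ is separated
by an admissible form.
\end{lemma}
\begin{proof}
Write $w=g+tz$ and $g=(p,q)$.

\emph{Case 1: $g$ lies in no basic subspace.} The polynomials $p$, $q$, $p+q$
are then nonzero. So is each $X_ip+q$. Indeed, $X_ip=-q\in R$ would force $p$ to
be free of $X_0,\ldots,X_n$, giving $g\in M_i$. Choose a rational point $c$ with
positive coordinates at which none of these polynomials vanishes. Let $\lambda$
be evaluation at $c$ on $R$, with $\lambda(t)=0$. This form is nonnegative on
the basis. It maps $N_h$ into $\ell_h$, maps $M_i$ into the line $X_i(c)x+y=0$,
and maps $D_{h,G}$ into $\lambda(G)$. So it is admissible, and it separates $w$
by the choice of $c$.

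\emph{Case 2: $g$ lies in a basic subspace $G$.} Then $z\ne0$, since $w\in Y$.
We use three kinds of forms $\mu$ on $R$, all vanishing on $B$:
\begin{enumerate}
\item[(i)] any form that vanishes on $B$, on $1$, and on every $X'_j$; it maps
 each $M_i$ into $\ell_1$;
\item[(ii)] the coefficient of one monomial $X'_j$; it maps each $M_i$ into
 $\ell_2$;
\item[(iii)] evaluation at a nonnegative common zero $c$ of $B$; it maps $M_i$
 into the line $X_i(c)x+y=0$.
\end{enumerate}
Their common kernel is exactly $B$. To see this, note that kind (i) reduces it
to $B+\Span\{1,X'_0,\ldots,X'_n\}$, kind (ii) then reduces it to $B+\Q\cdot1$,
and kind (iii) reduces it to $B$.

Extend such a $\mu$ to $\lambda_\tau$ by setting $\lambda_\tau(t)=\tau$. Since
$\mu(B)=0$, this form maps $D_{h,G'}$ into $\ell_h$ for every basic $G'$. All
images of members of $\D$ therefore lie in finitely many lines of the required
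kind, and these lines do not depend on $\tau$. For large $\tau$, the form
$\lambda_\tau$ is positive on the basis, hence admissible.

If $z$ is on none of $\ell_1,\ell_2,\ell_3$, take $\mu=0$. All images then lie
in those three lines, and $\lambda_\tau(w)=\tau z$ avoids them.

If $z\in\ell_h$, then $w\notin D_{h,G}$ gives $\varphi_h(g)\notin B$. Choose
$\mu$ with $\mu(\varphi_h(g))\ne0$. As $\tau$ varies,
$\lambda_\tau(w)=\mu(g)+\tau z$ moves along an affine line that misses the
origin. It meets each line through the origin at most once, so $\lambda_\tau$
separates $w$ for large $\tau$.
\end{proof}

\begin{lemma}[{special case of \cite[Lemma~4.2]{Cad}}]\label{lem:finite}
Every set of forms has a finite subset that separates the same points.
\end{lemma}
\begin{proof}
The points not separated by $\lambda$ form a union of $|\D|$ subspaces. This
union is the rational zero set of a product of $|\D|$ sums of squares of linear
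forms. These products lie in a finite-dimensional space. Keep forms whose
products make up a basis of the span of all the products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Part (b) is Lemma~\ref{lem:root}. For (a), Lemmas~\ref{lem:cover}
and~\ref{lem:finite} give finitely many admissible forms that together separate
all of $Y$. Scale each to lie in $\N^r$. For such a form $\lambda$, the set
$\bigcup_D\lambda(D)$ is a finite union of lines $\alpha x+\beta y=0$ with
$\alpha,\beta\in\N$, and it includes both axes. Its complement is the union of
the sectors between consecutive lines. Hence the points separated by $\lambda$
form a finite union of wedges, all contained in $Y$.
\end{proof}

\section{From covers by wedges to membership}\label{sec:second}

\begin{theorem}[Second reduction]\label{thm:second}
Fix $k\ge1$ and a $(k+1)$-balance language $K$. If $k=1$, also fix
$i\in\{1,2,3\}$. From an integer polynomial $f$ one can compute a semilinear set
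$S$ such that:
\begin{enumerate}
\item[(a)] if $f$ has a rational zero, then $L(S)$ belongs to every class that
 contains $L_i$ (when $k=1$) or all $k$-balance languages (when $k\ge2$);
\item[(b)] if it has none, then every equational class that contains $L(S)$
 contains $K$.
\end{enumerate}
\end{theorem}

\subsection{Extracting a system of equations}
The next lemma replaces the argument about fibers and reversible periods in
\cite[Appendix~B]{Cad}. It does not refer to any machine.

\begin{lemma}\label{lem:extract}
Let $A\colon\Q^d\to\Q^\nu$ be a linear surjection whose kernel contains a vector
with all coordinates positive. Let $Y\subseteq\Q^\nu$ be a Boolean combination
of subspaces, let $e\in Y$, and put $S=A^{-1}(Y)\cap\N^d$. If an equational
class $\C$ contains $L(S)$, then there is a subspace $W$ with $e+W\subseteq Y$
and $L(E(A^{-1}W))\in\C$.
\end{lemma}
\begin{proof}
Take a presentation of $S$ as in Definition~\ref{def:eq}. In this proof, a
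\emph{face} is a face of one of its cones. Since $Y$ is invariant under scaling,
the tangent set at the origin is $S_0=A^{-1}(Y)\cap\Q_{\ge0}^d$. By
Lemma~\ref{lem:tangent}, it is a finite union of relative interiors of faces.

The positive vectors form a nonempty open subset of $\ker A$. We can therefore
choose a positive $\kappa\in\ker A$ such that, for every face $F$,
\[
 \kappa\in\Span F\ \Longrightarrow\ \ker A\subseteq\Span F.
\]
Choose $x$ with $Ax=e$. For large $s$ we have $x+s\kappa\in S_0$. Hence some
face $F'$ with $\relint F'\subseteq S_0$ satisfies $x+s\kappa\in\relint F'$ for
arbitrarily large $s$. Dividing by $s$ and passing to the limit gives
$\kappa\in F'$.

Let $F$ be the face of $F'$ with $\kappa\in\relint F$, and put $W=A(\Span F)$.
By the choice of $\kappa$ we have $A^{-1}W=\Span F$, so $L(E(A^{-1}W))\in\C$. If
$\omega\in\Span F$, then $\omega+s'\kappa\in F$ for large $s'$. For $s$ as above,
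\[
 (x+s\kappa)+(\omega+s'\kappa)\in\relint F'+F\subseteq\relint F'\subseteq S_0.
\]
Applying $A$ gives $e+A\omega\in Y$.
\end{proof}

\subsection{Blocks of letters}
Let $p_1,\ldots,p_s,q_1,\ldots,q_u\in\N^{k+1}$ define $K$ as in
\eqref{eq:balance}. For $\nu\ge k+1$, form a list of vectors of $\N^\nu$ as
follows. For each set $I$ of $k+1$ coordinates, list the vectors
$p_1,\ldots,p_s,q_1,\ldots,q_u$ placed in the coordinates $I$, with zeros
elsewhere. Then list the $\nu$ unit vectors.

A \emph{$\nu$-block} is a sequence of new letters, labeled in order by this
list. The \emph{sum} of a block in a word is the sum of the labels of its
letters, counted with multiplicity. We will use the following observation.

\begin{quote}
$(\ast)$ Take two $\nu$-blocks and a set $I$ of $k+1$ coordinates. Keep only the
letters for $p_1,\ldots,p_s$ at $I$ in the earlier block, and only those for
$q_1,\ldots,q_u$ at $I$ in the later one. The difference of the two sums is then
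supported in $I$, and the words for which it vanishes form a copy of $K$.
\end{quote}

Let $Y$ and $e$ be given by Theorem~\ref{thm:first}. In both constructions
below, the map $A$ is onto because of the unit vectors, and its kernel contains
$(1,\ldots,1)$. The set $S$ is defined by a computable Presburger formula.

\subsection{The case $k\ge2$}
Put $\nu=2r+k-2$, and write $\Q^\nu=\Q^r\times\Q^r\times\Q^{k-2}$. Use two
$\nu$-blocks. Let $A$ send a vector of letter counts to the first sum minus the
second, and let $S=A^{-1}(Y\times\{0\})\cap\N^d$.

Suppose that $f$ has a rational zero. Then $Y$ is a finite union of wedges, and
it suffices to treat one of them, given by $\lambda$ and \eqref{eq:sector}. The
map
\[
 \theta(x,y,z)=\bigl(\psi_1(\lambda\cdot x,\lambda\cdot y),\
 \psi_2(\lambda\cdot x,\lambda\cdot y),\ z\bigr)
\]
sends $\N^\nu$ into $\N^k$. The corresponding part of $S$ is defined by
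\[
 \theta(An)=(\sigma_1m_1,\sigma_2m_2,0)\quad\text{for some integers }m_1,m_2\ge1.
\]
Relabel the letters by applying $\theta$. For $j=1,2$, add a letter labeled by
the $j$th unit vector, in the second half if $\sigma_j=1$ and in the first half
otherwise. This defines a $k$-balance language. Require both added letters to
occur, and then erase them. The result is the language of this part of $S$,
which proves (a).

Suppose that $f$ has no rational zero and that an equational class $\C$ contains
$L(S)$. Apply Lemma~\ref{lem:extract} to $Y\times\{0\}$ and $(e,0)$. The
resulting subspace has the form $W=W'\times\{0\}$, with $e+W'\subseteq Y$. Its
codimension is at least $3+(k-2)=k+1$. So there is a set $I$ of $k+1$
coordinates whose unit vectors are independent modulo $W$. A vector supported in
$I$ belongs to $W$ only if it is zero. By $(\ast)$, a restriction of
$L(E(A^{-1}W))$ is a copy of $K$. This proves (b).

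\subsection{The case $k=1$}
Use four $r$-blocks, with sums $s_1,\ldots,s_4$. Define $An=(x,y)$ by the row of
the table for $L_i$, and let $S=A^{-1}(Y)\cap\N^d$.
\[
\begin{array}{c|c|c|c}
 &x&y&(\alpha,\beta)\\\hline
 L_1&s_2-s_1&s_3-s_4&(b,c)\\
 L_2&s_1-s_4&s_2-s_3&(a,b)\\
 L_3&s_1-s_3&s_2-s_4&(a,b)
\end{array}
\]
For $T\subseteq\Q^2$, let $L_{i,T}$ consist of the words
$a^{s_1}b^{s_2}c^{s_3}d^{s_4}$ with $(x,y)\in T$. Here the same row is applied
to the four integers $s_j$. The letters $\alpha$ and $\beta$ are those counted
positively in $x$ and in $y$. In each row they are adjacent.

\begin{lemma}\label{lem:sector}
For every sector $T$, the language $L_{i,T}$ is a rational transduction of
$L_i$.
\end{lemma}
\begin{proof}
The words of $L_{i,T}$ are exactly those obtained from words of $L_i$ by
changing the number of letters $\alpha$ by $x$, and the number of letters
$\beta$ by $y$, for some $(x,y)\in T\cap\Z^2$. If $T$ is the positive quadrant,
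the transducer inserts at least one of each letter. If $T$ is the negative
quadrant, it deletes at least one of each.

Suppose that $T\subseteq\{x>0>y\}$. Let $g_1,g_2$ be integer vectors on its two
boundary rays. Then $T\cap\Z^2=T_0+\N g_1+\N g_2$ for a finite $T_0\subseteq T$.
For $x\ge0\ge y$, the \emph{move} $(x,y)$ reads $\beta^{-y}$ and writes
$\alpha^x$. The transducer copies its input up to the end of the letters
$\alpha$. It then performs one move from $T_0$ and any number of moves
$g_1,g_2$, and copies the rest.

If $T\subseteq\{x<0<y\}$, a move reads $\alpha^{-x}$ and writes $\beta^y$, and
the moves consume a suffix of the letters $\alpha$.
\end{proof}

Suppose that $f$ has a rational zero, and consider a wedge given by $\lambda$
and $T$. Map a letter of the $j$th block with label $v$ to $\lambda\cdot v$
copies of the $j$th letter among $a,b,c,d$. Take the inverse image of $L_{i,T}$
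under this homomorphism, and keep the words whose letters are in order. This is
the language of the corresponding part of $S$. Lemma~\ref{lem:sector} and a
finite union give (a).

Suppose that $f$ has no rational zero and that an equational class $\C$ contains
$L(S)$. The subspace $W$ from Lemma~\ref{lem:extract} has codimension at least
three. So one of $\Q^r\times0$ and $0\times\Q^r$ contains two unit vectors that
are independent modulo $W$. Let $I$ be their coordinates. Restrict
$L(E(A^{-1}W))$ to the two blocks that define this factor, and apply $(\ast)$.
We obtain a copy of $K$. This proves (b) and completes the proof of
Theorem~\ref{thm:second}.\qed

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\C$ omits some $L(S)$ with $S$ semilinear. By Lemma~\ref{lem:all},
there is a least $k\ge1$ such that $\C$ omits a $(k+1)$-balance language $K$. If
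$k\ge2$, then $\C$ contains all $k$-balance languages. If $k=1$, choose $i$ with
$L_i\in\C$. In both cases, the set $S$ computed in Theorem~\ref{thm:second}
satisfies $L(S)\in\C$ exactly when $f$ has a rational zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rice}]
Present $S$ as in Definition~\ref{def:eq}. Suppose that every extreme ray of
every $\cone(P_j)$ is a coordinate ray. Then each $P_j^*$ is a finite union of
translates of a monoid generated by multiples of unit vectors, and $L(S)$ is
regular. So some extreme ray $F$ has at least two nonzero coordinates. A
transducer maps $L(E(\Span F))$ onto $\{a^nb^n:n\in\N\}$. Closure under
concatenation gives $L_1\in\C$, and Theorem~\ref{thm:main} applies.
\end{proof}

The next two propositions are proved in Appendix~\ref{app:classes}.

\begin{proposition}\label{prop:standard}
For each $k\ge0$, the languages of pushdown automata with $k$ blind counters
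form an equational class, and so do those of finite automata with $k$ blind
counters. Each of these classes omits $L(\{(n,\ldots,n):n\in\N\})$ in dimension
$2k+3$.
\end{proposition}

For $S\subseteq\N^d$, put $S^{(k)}=\{(n,\ldots,n):n\in S\}\subseteq\N^{kd}$.

\begin{proposition}\label{prop:copy}
If $L(S)$ is linear, then $L(S^{(k)})$ is $k$-multiple context-free, and
$L(S^{(2)})$ is a tree-adjoining language. If $L(S^{(k)})$ is $k$-multiple
context-free, then $L(S)$ is context-free.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
For (a), apply Theorem~\ref{thm:second} with $k=1$, $K=L_3$ and $i\in\{1,2\}$.
If $f$ has a rational zero, then $L(S)$ lies in every class containing $L_i$.
Otherwise $L(S)$ is not context-free, because the context-free class is
equational and omits $L_3$. The one-counter languages contain $L_1$, and the
linear and $t$-turn languages contain $L_2$.

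The classes in (b) contain $L_1$, so (b) follows from
Proposition~\ref{prop:standard} and Theorem~\ref{thm:main}.

For (c), take the set $S$ from (a) with $i=2$. Its language is linear if $f$ has
a rational zero, and is not context-free otherwise. Output $S^{(k)}$ and apply
Proposition~\ref{prop:copy}. Tree-adjoining languages are $2$-multiple
context-free, so $S^{(2)}$ serves for them.
\end{proof}

\begin{corollary}[Conditional consequence]\label{cor:undec}
Consider any membership problem shown to be hard in Theorem~\ref{thm:main},
Corollary~\ref{cor:rice} or Theorem~\ref{thm:classes}. If rational polynomial
solvability is undecidable, then so is this problem. If $\Z$ is existentially
definable in $\Q$, then this problem is undecidable in some fixed dimension.
\end{corollary}
\begin{proof}
The first statement is immediate. Under the second hypothesis, the
Davis--Putnam--Robinson--Matiyasevich theorem \cite{Dav} gives one polynomial
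$f(a,x)$ for which it is undecidable, given $a\in\N$, whether $f(a,\cdot)$ has a
rational zero. The associated quadratic systems have a bounded number $n$ of
unknowns. For a fixed class, the dimension of our output depends only on $n$.
Adding zero coordinates makes it constant.
\end{proof}

\section{One blind counter}\label{sec:one}

With one counter, deleting a convex set puts only linear conditions on the
machine. We turn this into an algorithm in two steps, both proved in
Appendix~\ref{app:one}.

For $I\subseteq\{1,\ldots,d\}$, let $O_I$ be the set of vectors of $\Q^d$ that
are positive on $I$ and zero elsewhere. A \emph{cell} is a set of one of the
forms
\[
 \{z\in O_I:\gamma\cdot z=0\},\qquad
 \{z\in O_I:\alpha\cdot z<0<\beta\cdot z\},
\]
where $\gamma,\alpha,\beta\in\Q^I$ and $\alpha\le\beta$ coordinatewise. A
\emph{conic set} is a Boolean combination of rational half-spaces through the
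origin.

\begin{lemma}\label{lem:local}
The tangent sets $S_a$ of a semilinear set $S$ form a computable finite family
of conic subsets of $\Q_{\ge0}^d$. The language $L(S)$ is accepted with one
blind counter if and only if every $S_a$ is a finite union of cells.
\end{lemma}

\begin{lemma}\label{lem:decide}
One can decide whether a conic subset of $\Q_{\ge0}^d$ is a finite union of
cells.
\end{lemma}

Together these lemmas prove Theorem~\ref{thm:one}.

\section{Conclusion}

The hardness found in \cite{Cad} does not depend on the stack or on
stratification. It appears as soon as an equational class can check two
equations on disjoint pairs of letters, and it persists until the class contains
every $L(S)$. With one blind counter, membership is decidable.

Three questions remain. First, is $\{a^nb^nc^n:n\in\N\}$ also a sufficient
hypothesis in Theorem~\ref{thm:main}? Second, is it hard to distinguish
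languages accepted with two blind counters from those that need more than $m$,
for every fixed $m$? Our reductions give a gap of only one counter. Third, as
asked in \cite{Cad} for the context-free class, can any of these problems be
proved undecidable without Hilbert's tenth problem over $\Q$?

\parhead{AI disclosure.}
This paper was written by an AI system and has not been refereed.

\appendix
\section{Proofs for the standard classes}\label{app:classes}

We use the standard proof of Parikh's theorem \cite{Par}. It writes the Parikh
image of a grammar as a finite union of linear sets. Each base comes from one
complete derivation tree. The corresponding periods come from \emph{pumps}, that
is, from contexts leading from a nonterminal of that tree to itself. All these
pumps can be inserted into the tree together, any number of times.

\subsection{Blind counters}

\begin{lemma}\label{lem:flat}
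Let $L(S)$ be accepted by a pushdown automaton with $k$ blind counters. Then $S$
is a finite union of linear sets whose cones have the form $\mathsf P(H)$, where
\[
 H=\{m\in\Q_{\ge0}^\ell:\mathsf Cm=0\}.
\]
Here $\mathsf C$ is an integer matrix with $k$ rows, and the columns of
$\mathsf P$ form a stratified set. For a finite automaton, each column of
$\mathsf P$ has at most one nonzero entry.
\end{lemma}
\begin{proof}
Treat counter updates as extra input letters, and require the letters $a_i$ to
appear in order. The resulting language is context-free. Apply Parikh's
decomposition to it. A pump $X\Rightarrow^*uXv$ can be iterated, so each of $u$
and $v$ involves at most one of the letters $a_i$. Two pumps in one tree appear
in the order $uu'v'v$ or $uvu'v'$, up to exchanging them, so their supports on
the $a_i$ do not alternate. For a right-linear grammar, $v$ is empty.

Thus $S$ is a finite union of sets
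$\{b+\mathsf Pm:m\in\N^\ell,\ \mathsf Cm=c\}$, where $\mathsf C$ records the
effects of the pumps on the counters. The solutions $m$ form finitely many
translates of the finitely generated monoid $H\cap\N^\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:standard}]
These families are classes, by the usual product and union constructions. Take
the presentation of Lemma~\ref{lem:flat}. A face $F$ of $\mathsf P(H)$ is the
image of a face $H'$ of $H$. Let $J$ be the union of the supports of the vectors
of $H'$. Then $\Span H'=\{m\in\Q^J:\mathsf Cm=0\}$. Hence $\Span F$ has
codimension at most $k$ in the span $U$ of the columns of $\mathsf P$ indexed by
$J$. The $k$ counters can check the additional equations, so it remains to
accept $L(E(U))$ without counters.

For a finite automaton, $U$ is a coordinate subspace and $L(E(U))$ is regular.
For a pushdown automaton, form the graph on $\{1,\ldots,d\}$ whose edges are the
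two-element supports of these columns. The space $U$ is a direct sum over the
connected components, and on each component it is defined by at most one
equation. Since edges do not alternate, neither do components
\cite[Lemma~B.4]{Cad}. The automaton keeps a signed unary count for each
component that it has begun but not finished, with markers between the counts.
When it reaches a letter of some component, every component begun later has been
finished. So the count it needs is on top of the stack.

Finally, an extreme ray of $H$ has at most $k+1$ nonzero coordinates. A nonzero
cone $\mathsf P(H)$ therefore contains a nonzero vector with at most $2k+2$
nonzero coordinates. Such a cone cannot lie in the diagonal of $\Q^{2k+3}$.
\end{proof}

\subsection{Multiple context-free grammars}

\begin{proof}[Proof of Proposition~\ref{prop:copy}]
Given a linear grammar for $L(S)$, apply each of its rules simultaneously to $k$
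components, over $k$ copies of the alphabet. Concatenate the components at the
end. This grammar has dimension $k$ and is well-nested. For $k=2$ it therefore
generates a tree-adjoining language (see \cite{Kan}).

Conversely, take a grammar of dimension $k$ for $L(S^{(k)})$ that never discards
a component \cite{SMFK}. Intersect it with the automaton for
$a_1^*\cdots a_{kd}^*$ whose state is the index of the last letter read,
initially $1$. Each nonterminal $X$ now records an interval $[l,r]$ for each of
its components, formed by the states before and after that component.

Consider a node labeled $X$ in a complete derivation, and an index $h$ that is
not an endpoint of these intervals. If $h$ lies inside one of the intervals, all
occurrences of $a_h$ are produced below the node. Otherwise none is. After a
pump is inserted at this node, the same alternative holds for both occurrences
of $X$, so the pump produces no $a_h$. The support of a pump is thus contained
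in the set of at most $2k$ endpoints.

The Parikh vector of a pump is a difference of two elements of $S^{(k)}$, so it
is $(p,\ldots,p)$ for some $p\in\N^d$. Hence $p$ has at most two nonzero
coordinates. Suppose that its support is $\{i,j\}$ with $i<j$. The endpoints are
then exactly the $2k$ copies of $i$ and $j$. The intervals have disjoint
interiors, so they are the $k$ copies of $[i,j]$.

Suppose that another pump of the same tree has support $\{i',j'\}$ with
$i<i'<j<j'$. In every derivation, all letters $a_{i'}$ are produced below the
node labeled $X$, and no letter $a_{j'}$ is. Insert the second pump. Its letters
are produced either all below that node or all elsewhere, a contradiction. So
Parikh's decomposition presents $S$ with stratified period sets.
\end{proof}

\section{Proofs for one counter}\label{app:one}

\subsection{Passing to tangent sets}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
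Write $S$, as a subset of $\Z^d$, as a Boolean combination of congruences modulo
some $m$ and inequalities $\ell_i(x)\ge k_i$ with integer coefficients. For
sufficiently divisible $N$, the point $a+Nz$ satisfies the same congruences as
$a$. It satisfies $\ell_i\ge k_i$ exactly when
\begin{equation}\label{eq:local}
 \ell_i(z)>0,\quad\text{or}\quad\ell_i(z)=0\text{ and }\ell_i(a)\ge k_i.
\end{equation}
So $S_a$ is conic, and it depends only on which of these finitely many
conditions hold at $a$. This proves the first statement.

\emph{Necessity.} Call $\{z\in\Q_{\ge0}^I:\alpha\cdot z\le0\le\beta\cdot z\}$ a
\emph{slab} when $\alpha\le\beta$. Apply Lemma~\ref{lem:flat} to a finite
automaton with one counter. Let $I$ be the set of letters read by some pump. Let
$\alpha_i$ and $\beta_i$ be the least and greatest counter change per letter
among the pumps that read $a_i$. The pumps that read letters produce, for given
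counts $z$, exactly the totals in $[\alpha\cdot z,\beta\cdot z]$. A pump that
reads nothing and changes the counter removes one of the two inequalities, which
has the same effect as decreasing $\alpha$ or increasing $\beta$ enough. So
$\mathsf P(H)$ is a slab.

A face of a slab is a slab. For instance, the face $\alpha\cdot z=0$ is the slab
with parameters $(\alpha,\alpha)$. The relative interior of a slab is a cell. To
see this, shrink $I$ until the slab meets $O_I$. If some point of $O_I$
satisfies both inequalities strictly, we get a cell of the second form.
Otherwise, by convexity, the slab lies in one of its two hyperplanes, and we get
a cell of the first form. Lemma~\ref{lem:tangent} now shows that each $S_a$ is a
finite union of cells.

\emph{Sufficiency.} Scale $\alpha$ and $\beta$ by a common factor to make them
integral. One counter accepts the integer points of a slab, by adding any
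integer of $[\alpha_i,\beta_i]$ for each letter $a_i$. The integer points of a
cell form finitely many translates of those of a slab, by Dickson's lemma
applied to the vectors $(z,-\alpha\cdot z,\beta\cdot z)$; take
$\alpha=\beta=\gamma$ for the first form. So each $L(S_a\cap\N^d)$ is accepted
with one counter.

Let $\rho\in\widehat\Z^d$, where $\widehat\Z$ is the profinite completion of
$\Z$. Consider the system
\[
 a\equiv\rho\pmod m,\qquad
 \ell_i(a)=\ell_i(\rho)\ \text{ for each $i$ with }\ell_i(\rho)\in\Z.
\]
It is linear and solvable modulo every integer, so it has a solution $a\in\Z^d$.
Each $\ell_i(\rho-a)$ is then zero or outside $\Z$. Hence there is a multiple
$N$ of $m$ with the following property: for all integer $x\equiv\rho\pmod N$ and
all $i$, either $\ell_i(x-a)=0$ or $|\ell_i(x-a)|>|\ell_i(a)-k_i|$. Comparing
with \eqref{eq:local} gives
\[
 x\in S\iff x-a\in S_a\qquad\text{for all integer }x\equiv\rho\pmod N.
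\]
By compactness, finitely many of these congruence classes cover $\Z^d$. On each
of them, $L(S)$ is obtained from some $L(S_a\cap\N^d)$ by inserting or deleting
fixed numbers of letters and checking congruences. So $L(S)$ is accepted with
one counter.
\end{proof}

\subsection{Deciding finite covers by cells}

\begin{proof}[Proof of Lemma~\ref{lem:decide}]
Treat each $O_I$ separately. We may thus assume that the conic set $C$ lies in
the open positive orthant $O$ of $\Q^n$. Write $O\setminus C$ as a finite union
of nonempty convex sets $Z_j$, each defined by homogeneous linear equations and
strict inequalities.

\emph{The cells contained in $C$.} Let $\Gamma$ consist of the $\gamma$ that
have a constant nonzero sign on each $Z_j$. Let $\Sigma$ consist of the pairs
$\alpha\le\beta$ such that, on each $Z_j$, either $\alpha\cdot z\ge0$ throughout
or $\beta\cdot z\le0$ throughout. These conditions can be tested on generators
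of the closures of the $Z_j$, so $\Gamma$ and $\Sigma$ are computable conic
sets.

A nonempty cell lies in $C$ exactly when its parameter is in $\Gamma$ or
$\Sigma$, according to its form. For the first form this is convexity. For the
second, suppose that $Z_j$ avoids the cell but has a point with
$\alpha\cdot z<0$ and a point with $\beta\cdot z>0$. Then $(\alpha+\beta)\cdot z$
is negative at the first point and positive at the second, so it vanishes
somewhere in $Z_j$. Since $\alpha\cdot z<\beta\cdot z$ on $O$, that point is in
the cell, a contradiction.

\emph{A first-order criterion.} A \emph{flag} is a sequence of vectors of
$\R^n$. The sign of a linear form at a flag is the sign of its first nonzero
value on the sequence, or zero if there is none. A flag \emph{lies in} a set
defined by sign conditions if it satisfies them. Let $\Gamma_\R$ and $\Sigma_\R$
be defined over $\R$ by the same linear conditions as $\Gamma$ and $\Sigma$. We
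claim that $C$ is a finite union of cells if and only if
\begin{quote}
$(\dagger)$ every flag of length $n$ that lies in $C$ satisfies the conditions
of a cell with parameter in $\Gamma_\R$ or $\Sigma_\R$.
\end{quote}
This is a first-order sentence about the ordered field $\R$, so it is decidable
\cite{Tar}.

The signs of finitely many rational forms at a flag $(p_1,p_2,\ldots)$ are
attained at $p_1+\varepsilon p_2+\cdots$ for small $\varepsilon>0$, and hence at
a rational point. So a finite cover implies $(\dagger)$.

\emph{The converse.} Assume $(\dagger)$, and suppose that there is no finite
cover. Then some ultrafilter on $C$ contains no cell with parameter in $\Gamma$
or $\Sigma$. It assigns a sign to every rational form. These signs are those of
a flag $(p_1,\ldots,p_m)$ with the following structure (compare \cite{Rob}).
There are rational subspaces $0=U_0<U_1<\cdots<U_m$ such that $U_j$ is the least
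rational subspace whose real span contains $U_{j-1}$ and $p_j$. To construct the
flag, let $p_1$ be the limit of $z/\|z\|$ along the ultrafilter, pass to the
quotient by $U_1$, and repeat until the ultrafilter is concentrated at zero.

After each $p_j$, insert vectors so that the vectors up to that point form a
basis of the real span of $U_j$. Pad the result with zeros to get a flag $q$ of
length $n$. A rational form that vanishes on $U_{j-1}$ and at $p_j$ vanishes on
$U_j$. So rational forms have the same signs at $q$ as before, and $q$ lies in
$C$. Apply $(\dagger)$ to $q$.

If we obtain $\gamma\in\Gamma_\R$, then $\gamma$ vanishes on $U_m$. This is a
rational linear condition, so some rational $\gamma'\in\Gamma$ satisfies it too.
The cell of $\gamma'$ belongs to the ultrafilter, a contradiction.

Otherwise we obtain $(\alpha,\beta)\in\Sigma_\R$, with $\alpha$ negative and
$\beta$ positive at $q$. Let $i$ be least with $\alpha$ nonzero on $U_i$, and
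let $j$ be least with $\beta$ nonzero on $U_j$. Then
$\alpha\cdot p_i\le0\le\beta\cdot p_j$.

These two numbers are not both zero. Suppose that they are, and that $i\le j$;
the other case is symmetric. Then $\beta-\alpha\ge0$ vanishes at
$p_1,\ldots,p_i$. Since the flag lies in $O$, for small $\varepsilon>0$ the
vector $p_1+\varepsilon p_2+\cdots+\varepsilon^{i-1}p_i$ is nonnegative, and its
support is the union $J$ of the supports of $p_1,\ldots,p_i$. Hence $\alpha$ and
$\beta$ agree in the coordinates $J$. The space $U_i$ is supported in $J$, so
$\alpha$ and $\beta$ agree on $U_i$. They then have the same sign at $q$, which
is false.

Take a relatively open rational polyhedron $\Pi\subseteq\Sigma_\R$ that contains
$(\alpha,\beta)$, and whose points $(\alpha',\beta')$ have $\alpha'$ zero on
$U_{i-1}$ and $\beta'$ zero on $U_{j-1}$. The function $\alpha'\cdot p_i$ is not
identically zero on $\Pi$. If it were, the rational points of $\Pi$ would have
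$\alpha'$ zero on $U_i$, and by density $\alpha$ would be zero on $U_i$.
Likewise, $\beta'\cdot p_j$ is not identically zero on $\Pi$.

One of the inequalities $\alpha\cdot p_i\le0\le\beta\cdot p_j$ is already
strict, and a small move within $\Pi$ makes the other strict. Both are then
strict on a nonempty open subset of $\Pi$, which contains a rational point. The
cell with this parameter belongs to the ultrafilter, again a contradiction.
\end{proof}

\end{document}
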